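\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nop}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\nF}[1]{\lVert #1\rVert_{\mathrm{F}}}
\newcommand{\nv}[1]{\lVert #1\rVert_{\mathrm{var}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

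\begin{document}
\title{The communication cost of testing independence\\ among many Gaussian sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $p$ sensors observes one coordinate of an arbitrarily long sample of Gaussian vectors. The sensors exchange bits on a blackboard in order to test whether their correlation matrix is the identity. We first show that detecting a common factor of strength $\eps$ takes a total budget of exact order $p^{3/2}/\eps^2$ bits. The lower bound allows any number of rounds, and two rounds attain it. Estimating the same factor takes at least order $p^2/\eps^2$ bits. Next, we show that $p^{3/2}/\eps^2$ remains the rate, up to logarithmic factors, against all alternatives at distance $\eps$ in the operator or Frobenius norm. Finally, for the Frobenius norm, we prove that this rate requires both interaction and an uneven division of the budget. If either is ruled out, the rate becomes $p^2/\eps^2$, and sending the signs of the observations is optimal.
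\end{abstract}

\section{Introduction}
In sensor networks and vertically partitioned databases, the coordinates of an observation are recorded in different places. Each site can learn its own marginal distribution as accurately as it likes, but nothing about the dependence between sites can be learned without communication. When data are plentiful, the relevant cost of a test of independence is therefore the number of bits exchanged.

The classical theory of such problems, begun by \cite{ac86} and surveyed by \cite{ha98}, concerns error exponents for fixed distributions and a fixed number of parties. More recent work counts bits. \cite{hlps19} show that two parties with unlimited samples need $(1+o(1))/(2\eps^2\log 2)$ bits to estimate a scalar correlation to accuracy $\eps$, however they interact. \cite{hs19} give estimators of the correlations between a scalar and a vector, \cite{st21} study the corresponding testing problem, and \cite{amn19} study independence testing for discrete distributions. All of these results concern two parties.

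For more than two parties, the closest work is that of \cite{rya25}. They determine, up to logarithms, the cost of estimating an unstructured covariance matrix from one message per party, and they treat interaction between two parties. With one coordinate per party, their cost for error $\eps$ in operator norm is of order $p^2/\eps^2$. \cite{th26} add sparsity, and list the effect of low-rank structure among their open problems. To our knowledge, the cost of \emph{testing} independence among many parties has not been determined. A central observer needs order $p/\eps^2$ observations to detect a deviation of size $\eps$ in Frobenius norm \citep{cm13}, and forwarding that many observations takes at least order $p^2/\eps^2$ bits. In the other direction, one can split the sensors into two halves, pair them with correlations of order $\eps/\sqrt p$, and apply the bound of \cite{hlps19}. This gives a lower bound of order only $p/\eps^2$.

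We show that neither exponent is the right one. Suppose that sensor $j$ may write at most $b_j$ bits. The division of the total budget $\sum_j b_j$ may be randomized, and the order of speaking may depend on everything written so far. Our first result, in Section~\ref{sec:factor}, is that the total budget needed to detect a single common factor with unknown signs and operator norm $\eps$ is of exact order
\begin{equation}\label{eq:rate}
p^{3/2}/\eps^2 .
\end{equation}
In the optimal protocol, one sensor spends almost the whole budget and every other sensor replies with one bit. We also show that no estimator of the factor is useful until the budget is of order $p^2/\eps^2$. Thus, with one coordinate per party, rank-one structure does not make estimation cheaper than in the unstructured problem, even with interaction.

Our second result, in Section~\ref{sec:general}, extends \eqref{eq:rate} to all correlation matrices at distance $\eps$ from the identity, up to logarithmic factors. For the Frobenius norm, the lower bound continues to hold, up to logarithms, when the division of the budget depends on the data. Our third result, in Section~\ref{sec:equal}, is that the Frobenius rate rises to exactly $p^2/\eps^2$ if the sensors have equal budgets or cannot interact.

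The lower bounds are the main difficulty. Every single alternative is easy to detect at these budgets, so we must bound the distance to a mixture of alternatives, for an arbitrary interactive protocol. We do this by moving the correlation matrix along a martingale and bounding second derivatives of the law of the transcript.

We use the following notation. We write $[p]=\{1,\dots,p\}$, and $|x|$ for the Euclidean norm. For matrices, $\nop{\cdot}$ and $\nF{\cdot}$ are the operator and Frobenius norms, $\ip MN=\Tr(M^\top N)$, and $\preceq$ is the positive semidefinite order. The $L^r$ norm of a random variable or vector is $\|\cdot\|_r$, and $\gamma$ is the standard Gaussian measure on $\RR^n$. For a signed measure $Q$ on a finite set, $\nv Q=\sum_\omega|Q(\omega)|$, so that $\TV(Q,Q')=\nv{Q-Q'}/2$. Logarithms are natural, and $\Lambda=\log(4p)$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. Throughout, $p\ge2$ and $0<\eps\le1/2$.

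\section{Results for a single common factor}\label{sec:factor}
Sensor $j\in[p]$ observes $X_j\in\RR^n$. The vectors $(X_1(t),\dots,X_p(t))$, $t\in[n]$, are independent with law $N(0,I+A)$, where $A$ is symmetric with zero diagonal and $I+A\succeq0$. The null hypothesis is $A=0$. The sample size $n$ is free: a protocol may choose it, and our lower bounds hold for every $n$.

A deterministic \emph{protocol} is a finite binary tree. Each inner node names a sensor $j$ and a measurable function $\RR^n\to\{0,1\}$. At that node, sensor $j$ writes the value of the function at $X_j$, and this bit selects the next node. The \emph{transcript} $\Pi$ is the leaf that is reached. A general protocol draws the tree using shared randomness independent of the data. A test or an estimator is a function of $\Pi$ and the shared randomness.

Let $\ell_j(\omega)$ be the number of bits written by sensor $j$ on the path to the leaf $\omega$. The protocol has \emph{allowances} $b_1,\dots,b_p$ if $\ell_j(\omega)\le b_j$ for all $j$ and $\omega$. The allowances are nonnegative integers and may depend on the shared randomness. The protocol has \emph{budget} $B$ if it has allowances with $\sum_jb_j\le B$ always. In particular, a $B$-bit protocol whose speaking order does not depend on the data has budget $B$.

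\begin{definition}
A protocol \emph{detects} a class $\cA$ of alternatives if it admits a test whose Type I error and worst-case Type II error over $\cA$ sum to at most $1/3$. We write $B^*(\cA)$ for the least budget of a protocol that detects $\cA$.
\end{definition}

In this section the alternatives are
\[
\cA_1(\eps)=\big\{\rho(uu^\top-I):\ u\in\{-1,1\}^p,\ |\rho|=\eps/(p-1)\big\}.
\]
Each of these matrices has operator norm $\eps$. For $\rho>0$ the sensors share one latent factor, with loadings of equal size and unknown signs. For $\rho<0$ the variance is reduced in the direction $u$.

\begin{theorem}\label{thm:factor}
We have $B^*(\cA_1(\eps))\asymp p^{3/2}/\eps^2$.
\end{theorem}

Theorem~\ref{thm:factor} follows from Propositions~\ref{prop:factorupper} and~\ref{prop:factorlower} below.

\subsection{Upper bound}
A message from a scalar source can be compared with many other sources at once, a fact used for estimation by \cite{hs19} and \cite{rya25}. We combine it with one-bit replies. A \emph{poll} with leader $i$ and size $\beta$ uses two fresh blocks of $\beta$ observations. The leader writes the signs of its $2\beta$ observations. From the first block, each sensor $j\ne i$ computes
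\begin{equation}\label{eq:Y}
Y_j=\beta^{-1/2}\sum_t \sgn(X_i(t))\,X_j(t),
\end{equation}
and it computes $Y_j'$ in the same way from the second block. Its \emph{vote} is $\sgn(Y_jY_j')$, and we let $V$ be the sum of the $p-1$ votes. Under the null hypothesis the votes are independent fair signs. If $A_{ij}\neq 0$, the vote of sensor $j$ has positive mean, whatever the sign of $A_{ij}$.

\begin{proposition}\label{prop:factorupper}
There is a two-round protocol with budget $Cp^{3/2}/\eps^2$ that detects $\cA_1(\eps)$.
\end{proposition}

\subsection{Lower bound}
For a deterministic protocol, let $Q_A$ be the law of the transcript when the correlation matrix is $I+A$. The sum of the errors of any test is at least one minus the total variation distance between $Q_0$ and any mixture of alternatives. Our mixtures do not depend on the protocol. Hence, by conditioning on the shared randomness, it suffices to state lower bounds for deterministic protocols.

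\begin{proposition}\label{prop:factorlower}
Let $|\rho|(p-1)\le1/2$, and let $\bar Q$ be the average of $Q_{\rho(uu^\top-I)}$ over $u\in\{-1,1\}^p$. Every deterministic protocol with budget $B$ satisfies
\[
\TV(Q_0,\bar Q)\le C\rho^2\sqrt p\,B .
\]
\end{proposition}

To prove this, we generate the signs $u_j$ by Brownian motions that start at zero and stop at $\pm1$. It\^o's formula leaves a sum of second derivatives of $Q_A$, one for each sensor. Only one sensor speaks at a time, and this makes the terms add like orthogonal random variables, which explains the factor $\sqrt p$. A single term is too large, however, if its sensor has a large allowance and many other loadings are already nonzero. We therefore sort the sensors by allowance and switch them on in dyadic groups, beginning with the largest allowances. Every term is then at most of order $\rho^2B$.

\subsection{Comparison with estimation}
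Write $A_u=\rho(uu^\top-I)$ with $|\rho|=\eps/(p-1)$. The trivial estimator $\widehat A=0$ has squared Frobenius error $\rho^2p(p-1)$.

\begin{proposition}\label{prop:est}
For every protocol with budget $B$ and every estimator $\widehat A$,
\[
\max_{u\in\{-1,1\}^p}\EE_{A_u}\nF{\widehat A-A_u}^2\ \ge\ \rho^2p(p-1)\Big(1-\frac{4\eps\sqrt B}{p-1}\Big).
\]
\end{proposition}

So for budgets much larger than $p^{3/2}/\eps^2$ and much smaller than $p^2/\eps^2$, the sensors can tell that a factor is present, but cannot estimate it appreciably better than by guessing zero.

\section{Results for general correlation matrices}\label{sec:general}
Let $\cA_{\mathrm{op}}(\eps)$ and $\cA_{\mathrm F}(\eps)$ consist of all admissible $A$ with $\nop A\ge\eps$ and $\nF A\ge\eps$, respectively. Then $\cA_1(\eps)\subseteq\cA_{\mathrm{op}}(\eps)\subseteq\cA_{\mathrm F}(\eps)$. We also consider a weaker restriction than a budget. A protocol has \emph{length} $L$ if $\sum_j\ell_j(\omega)\le L$ at every leaf, so that the data may decide how the bits are divided. Let $L^*(\cA)\le B^*(\cA)$ be the least length of a protocol that detects $\cA$.

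\begin{theorem}\label{thm:general}
We have
\[
c\,\frac{p^{3/2}}{\eps^2}\le B^*(\cA_{\mathrm{op}}(\eps))\le B^*(\cA_{\mathrm F}(\eps))\le C\,\frac{p^{3/2}\Lambda^4}{\eps^2}
\qquad\text{and}\qquad
L^*(\cA_{\mathrm F}(\eps))\ge c\,\frac{p^{3/2}}{\eps^2\Lambda^3}.
\]
\end{theorem}

The first inequality follows from Theorem~\ref{thm:factor}. The remaining bounds follow from the next two propositions.

\subsection{Lower bounds}
A protocol is \emph{simultaneous} if the message of each sensor depends only on its own data and the shared randomness.

\begin{proposition}\label{prop:frob}
Let $\bar Q$ be the average of $Q_A$ when the entries $A_{ij}$, $i<j$, are independent and uniform on $\{-\rho,\rho\}$, where $\rho=\eps/\sqrt{p(p-1)}$. For a deterministic protocol, $\TV(Q_0,\bar Q)$ is at most
\begin{enumerate}
\item[(a)] $C\eps^2p^{-3/2}\big(\sum_jb_j^2\big)^{1/2}$, if the protocol has allowances $b_1,\dots,b_p$;
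\item[(b)] $C\eps^2p^{-2}B$, if it is simultaneous with budget $B$;
\item[(c)] $C\eps^2p^{-3/2}\Lambda^3L$, if it has length $L$.
\end{enumerate}
\end{proposition}

Every matrix in this mixture has Frobenius norm $\eps$. Part (a) involves the Euclidean norm of the allowances. For a given budget this norm is largest when one sensor receives everything, in agreement with the form of a poll.

\subsection{Upper bound}
A single poll fails if the dependence is confined to a small set of sensors that does not contain the leader. We therefore use many short polls together with a few long ones. Let $\cK$ be the set of powers of two in $[1,p]$, and let $C_0$ be a large constant.
\begin{enumerate}
\item For each $k\in\cK$, draw $\lceil3p/k\rceil$ leaders independently and uniformly from $[p]$. Each of them writes its signs for a poll of size $\beta_k=\lceil C_0k\sqrt p\,\Lambda^3/\eps^2\rceil$.
\item Votes are written only for the polls with $k\ge\sqrt p/4$. In addition, each sensor $j$ writes one bit, its \emph{flag}, which says whether $|Y_j|>4\sqrt\Lambda$ in any poll.
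\end{enumerate}
The test rejects if a flag is raised, or if $V>4\sqrt{p\Lambda}$ in a poll with written votes.

\begin{proposition}\label{prop:generalupper}
If $C_0$ is a sufficiently large absolute constant, this two-round protocol detects $\cA_{\mathrm F}(\eps)$ and has budget $Cp^{3/2}\Lambda^4/\eps^2$.
\end{proposition}

\section{Equal allowances and simultaneous messages}\label{sec:equal}
Polls require the sensors to hear one another, and they put a heavy load on a few sensors. Both features are necessary. Let $b^*(\cA)$ be the least $b$ such that some protocol with all allowances equal to $b$ detects $\cA$. Let $B^*_{\mathrm{sim}}(\cA)$ be the least budget of a simultaneous protocol that detects $\cA$.

\begin{theorem}\label{thm:equal}
We have $b^*(\cA_{\mathrm F}(\eps))\asymp p/\eps^2$ and $B^*_{\mathrm{sim}}(\cA_{\mathrm F}(\eps))\asymp p^2/\eps^2$.
\end{theorem}

The lower bounds are parts (a) and (b) of Proposition~\ref{prop:frob}. For both upper bounds, let every sensor write the signs of its first $b$ observations, and let $s_1,\dots,s_b\in\{-1,1\}^p$ be the resulting vectors. We apply the statistic of \cite{cm13} to these vectors:
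\[
U=\binom b2^{-1}\sum_{t<t'}\big(\ip{s_t}{s_{t'}}^2-p\big).
\]

\begin{proposition}\label{prop:sign}
If $b=\lceil C_0p/\eps^2\rceil$ for a sufficiently large absolute constant $C_0$, then the test that rejects when $U>\eps^2/5$ detects $\cA_{\mathrm F}(\eps)$.
\end{proposition}

Our results leave open the logarithmic factors in Theorem~\ref{thm:general}. We also have not proved the bounds on $L^*$, $b^*$ and $B^*_{\mathrm{sim}}$ for the smaller classes $\cA_1(\eps)$ and $\cA_{\mathrm{op}}(\eps)$.

\section{Proofs of main results}\label{sec:proofs}
In the proofs of lower bounds, the protocol is deterministic, and expectations over the data are taken under $A=0$ unless stated otherwise. The set of inputs that lead to a node $\omega$ is a product $R_1(\omega)\times\dots\times R_p(\omega)$. We ignore nodes for which this set is null. Given $\Pi$, the vectors $X_j$ are therefore independent with laws $\gamma(\cdot\mid R_j(\Pi))$. Define
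\[
h_j=-\log\gamma(R_j(\Pi)),\quad \mu_j=\EE(X_j\mid\Pi),\quad \Gamma_j=\Cov(X_j\mid\Pi),\quad S_j=\EE(X_jX_j^\top-I\mid\Pi).
\]
For $a\in\RR^p$ with $a_j=0$, put
\[
Z_a=\sum_ia_iX_i,\qquad q_j(a)=\ip{S_j}{Z_aZ_a^\top-|a|^2I},\qquad q_{ji}=\ip{S_j}{X_iX_i^\top-I}.
\]
Let $\partial_{ij}=\partial_{ji}$ denote differentiation in the parameter $A_{ij}=A_{ji}$. The joint density $\varphi_A$ of the data satisfies $\partial_{ij}\varphi_A=\ip{\nabla_{x_i}}{\nabla_{x_j}}\varphi_A$. Integrating over a leaf gives, at $A=0$,
\begin{equation}\label{eq:deriv}
\frac{\partial_{ij}Q_0}{Q_0}=\ip{\mu_i}{\mu_j},\qquad
\frac{\partial_{ij}^2Q_0}{Q_0}=\ip{S_i}{S_j},\qquad
\frac{(\sum_ia_i\partial_{ij})^2Q_0}{Q_0}=\EE(q_j(a)\mid\Pi).
\end{equation}
We often use that $\nv{\cD Q_0}\le\|\cD Q_0/Q_0\|_2$ for a differential operator $\cD$.

\subsection{Proofs of results from Section \ref{sec:factor}}
\begin{proof}[Proof of Proposition~\ref{prop:factorupper}]
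Let $C_1$ be a large constant. If $p<4C_1^2$, use Proposition~\ref{prop:sign}. Otherwise, run one poll with leader $1$ and size $\beta=\lceil C_1p^{3/2}/\eps^2\rceil$, and reject if $V>4\sqrt p$. The budget is $2\beta+p-1$, and the Type I error is at most $1/16$ by Chebyshev's inequality. Under the alternative, all rows of $A$ have norm at most $1/2$, and
\[
\sum_{j\ne1}\min(\beta A_{1j}^2,1)\ge\min(C_1\sqrt p,\,p-1)=C_1\sqrt p .
\]
By Lemma~\ref{lem:poll}, the Type II error is at most $1/4$ when $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factorlower}]
Sensors with allowance zero do not affect the transcript and can be deleted. So assume that $b_1\ge\dots\ge b_p\ge1$, and note that $b_j\le B/j$.

\textbf{Step 1.} Fix $u\in[-1,1]^p$ and $J\subseteq[p]$, and set
\[
\cD=\sum_{j\in J}\Big(\sum_{i\ne j}u_i\partial_{ij}\Big)^2,\qquad K=\max_{j\in J}\sum_{i\ne j}u_i^2(b_i+b_j).
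\]
We claim that
\begin{equation}\label{eq:claim}
\nv{\cD Q_A}\le C\sqrt{|J|}\,K\qquad\text{whenever }\nop A\le1/2 .
\end{equation}
By Lemma~\ref{lem:base}, it suffices to prove this at $A=0$ for every protocol with the given allowances. For $E\subseteq[p]$, define
\[
\cD_E=\sum_{j\in J\setminus E}\Big(\sum_{i\in E}u_i\partial_{ij}\Big)^2,\qquad
\cD_E'=\sum_{j\in J\setminus E}\sum_{i\in E}u_i^2\partial_{ij}^2 .
\]
If $E$ is a uniformly random subset, the term $u_iu_k\partial_{ij}\partial_{kj}$ of $\cD$ appears in $\cD_E$ with probability $1/4$ when $i=k$ and $1/8$ otherwise. Hence $\cD$ is the average of $8\cD_E-4\cD_E'$ over $E$.

Fix $E$, and let $a$ agree with $u$ on $E$ and vanish elsewhere. The vector $Z_a$ depends only on sensors outside $J\setminus E$. By \eqref{eq:deriv}, Jensen's inequality, and Lemmas~\ref{lem:turns} and~\ref{lem:star},
\[
\nv{\cD_EQ_0}^2\le\Big\|\sum_{j\in J\setminus E}q_j(a)\Big\|_2^2=\sum_{j\in J\setminus E}\|q_j(a)\|_2^2\le C|J|K^2 .
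\]
The same argument applies to $\cD_E'$, with $q_j(a)$ replaced by $\sum_{i\in E}u_i^2q_{ji}$. This variable has $L^2$ norm at most $CK$ by Lemma~\ref{lem:star} and the triangle inequality. This proves \eqref{eq:claim}.

\textbf{Step 2.} For $u\in[-1,1]^p$, let $A(u)$ have zero diagonal and off-diagonal entries $\rho u_iu_j$. Its absolute row sums are at most $1/2$, so $\nop{A(u)}\le1/2$. Since $A(u)$ is affine in each $u_j$,
\[
\sum_{j\in J}\frac{\partial^2}{\partial u_j^2}Q_{A(u)}=\rho^2(\cD Q)_{A(u)} .
\]
For $k\ge0$, let $Q^{(k)}$ be the average of $Q_{A(u)}$ when the $u_j$ with $j<2^k$ are independent signs and the others are zero. Then $Q^{(0)}=Q_0$, and $Q^{(k)}=\bar Q$ once $2^k>p$.

To compare $Q^{(k)}$ with $Q^{(k+1)}$, condition on the $u_j$ with $j<2^k$, and apply Lemma~\ref{lem:ito} to the coordinates with $2^k\le j<2^{k+1}$. During this stage, $u$ has fewer than $2^{k+1}$ nonzero coordinates, and each moving coordinate has $b_j\le2^{-k}B$. Hence $K\le B+2^{k+1}2^{-k}B=3B$. By \eqref{eq:claim},
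\[
\nv{Q^{(k+1)}-Q^{(k)}}\le C\rho^2B\int_0^\infty(\EE|J_t|)^{1/2}\,dt\le C\rho^2B\,2^{k/2}.
\]
Summing over the $k$ with $2^k\le p$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
We bound the average risk over $u$, so we may fix the shared randomness. Flip the sign of $u_j$ by moving it across $[-1,1]$. By Lemmas~\ref{lem:base} and~\ref{lem:fisher}, the law of the transcript changes in total variation by at most
\[
\delta_j=2|\rho|\Big\{2\log2\sum_{i\ne j}(b_i+b_j)\Big\}^{1/2}.
\]
The flip exchanges the values $\pm\rho$ of $A_{ij}$, and $(x-\rho)^2+(x+\rho)^2\ge2\rho^2$ for all $x$. The average squared error in the entry $(i,j)$ is therefore at least $\rho^2(1-\delta_j)$. By Jensen's inequality, $p^{-1}\sum_j\delta_j\le2|\rho|(4B\log2)^{1/2}\le4|\rho|\sqrt B$. Now sum over $i\ne j$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:general}}
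\begin{proof}[Proof of Proposition~\ref{prop:frob}]
For a set $J$ of unordered pairs, let $\cD_J=\sum_{\{i,j\}\in J}\partial_{ij}^2$. All matrices with zero diagonal and entries in $[-\rho,\rho]$ have operator norm at most $1/2$. Lemmas~\ref{lem:ito} and~\ref{lem:base} therefore give
\begin{equation}\label{eq:frobito}
\TV(Q_0,\bar Q)\le C\rho^2\int_0^\infty\EE\,m(J_t)\,dt ,
\end{equation}
where $m(J)$ is the supremum of $\nv{\cD_JQ_0}$ over the class of protocols in question. By \eqref{eq:deriv}, $\nv{\cD_JQ_0}\le\|T\|_2$, where $T=\sum_{\{i,j\}\in J}\ip{S_i}{S_j}$.

Let $T_j$ be the sum of the terms of $T$ that involve $j$. Evaluate these quantities at the successive nodes visited by the protocol. They are martingales started at zero, and when sensor $j$ speaks, $T$ and $T_j$ have the same increment. Summing squared increments gives $\EE T^2\le\sum_j\EE T_j^2$. Moreover, $T_j=\EE(\sum_{i:\{i,j\}\in J}q_{ij}\mid\Pi)$, and for fixed $j$ the $q_{ij}$ are orthogonal by Lemma~\ref{lem:turns}. Hence
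\begin{equation}\label{eq:T}
\EE T^2\le\sum_{\{i,j\}\in J}\big(\EE q_{ij}^2+\EE q_{ji}^2\big).
\end{equation}

(a) By \eqref{eq:T} and Lemma~\ref{lem:star}, $m(J)^2\le C\sum_{\{i,j\}\in J}(b_i+b_j)^2$. Thus $\EE\,m(J_t)^2\le Ce^{-t}p\sum_jb_j^2$. The claim follows from \eqref{eq:frobito} and $\rho^2\le2\eps^2/p^2$.

(b) Here the $S_j$ are independent and centered, so $\EE T^2=\sum_{\{i,j\}\in J}\EE\ip{S_i}{S_j}^2$. Since $X_j$ is independent of $S_i$,
\[
\EE\ip{S_i}{S_j}^2\le\EE q_{ij}^2=2\,\EE\nF{S_i}^2\le Cb_i^2 .
\]
The last step uses Lemma~\ref{lem:kraft} and the bound $\nF{S_i}\le4h_i+2(8h_i)^{1/2}$ from Lemma~\ref{lem:split}. By symmetry, $\EE\ip{S_i}{S_j}^2\le Cb_ib_j$. Thus $\EE\,m(J_t)^2\le Ce^{-t}B^2$, and we conclude by \eqref{eq:frobito}.

(c) Fix $i\ne j$ and put $\ell=\ell_i+\ell_j$. If $\ell=0$, then $q_{ij}=0$. For a power of two $k\le2L$, let $E_k=\{k/2<\ell\le k\}$, and stop the protocol just before $i$ and $j$ would together write more than $k$ bits. This does not change $q_{ij}$ on $E_k$. H\"older's inequality and Lemma~\ref{lem:star}(a) with $r=2\Lambda$, applied to the stopped protocol, give
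\[
\EE(q_{ij}^2;E_k)\le C\Lambda^4k^2\,\PP(E_k)^{1-1/\Lambda}\le C\Lambda^4k^2\{\PP(E_k)+1/p\}.
\]
Here we used $x^{1-1/\Lambda}\le e(x+e^{-\Lambda})$ for $x\in[0,1]$. Summing over $k$ yields $\EE q_{ij}^2\le C\Lambda^4(\EE\ell^2+L^2/p)$. Since $\sum_{i\ne j}(\ell_i+\ell_j)^2\le4pL^2$, it follows from \eqref{eq:T} that $m(J)\le C\Lambda^2\sqrt p\,L$ for all $J$. Finally, $m(\emptyset)=0$, and
\[
\int_0^\infty\PP(J_t\ne\emptyset)\,dt\le\int_0^\infty\min(1,Cp^2e^{-t})\,dt\le C\Lambda .
\]
The claim follows from \eqref{eq:frobito}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generalupper}]
We have $|\cK|\le2\Lambda$, and there are at most $4p/k$ polls at level $k$. The leaders therefore write at most $Cp^{3/2}\Lambda^4/\eps^2$ bits. The votes and flags take at most $32p^{3/2}+p$ bits. All message lengths are determined by the shared randomness, so the budget is as stated.

There are at most $8p$ polls. Under the null hypothesis each $Y_j$ is standard normal. By the Gaussian tail bound and Hoeffding's inequality, the Type I error is at most $(16p^2+8p)e^{-8\Lambda}<0.01$.

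Now let $\nF A\ge\eps$, and let $r_j$ be the norm of row $j$ of $A$. We use three facts.
\begin{enumerate}
\item[(i)] Any given set of $k$ sensors contains a leader of level $k$ with probability at least $1-e^{-3}$.
\item[(ii)] If a poll with leader $i$ has $\beta A_{ij}^2\ge256\Lambda$, then $j$ raises its flag with probability at least $1-C/\beta-e^{-8\Lambda}$. This follows from the first part of Lemma~\ref{lem:poll}.
\item[(iii)] If $x_1\ge\dots\ge x_p\ge0$, then $\sum_lx_l\le\sum_{k\in\cK}kx_k$.
\end{enumerate}

Suppose first that $r_j^2\ge\eps^2/\sqrt p$ for some $j$. By (iii), for some $k\in\cK$ there are $k$ sensors $i$ with $A_{ij}^2\ge\eps^2/(2\Lambda k\sqrt p)$. Each of them has $\beta_kA_{ij}^2\ge C_0\Lambda^2/2\ge256\Lambda$. By (i) and (ii), the test rejects with probability at least $3/4$.

Suppose instead that $r_j^2<\eps^2/\sqrt p$ for all $j$, and apply (iii) to the squared row norms. The levels $k<\sqrt p/4$ contribute at most $\eps^2/2$. So for some $k\ge\sqrt p/4$ there are $k$ sensors $i$ with $r_i^2\ge\eps^2/(4\Lambda k)$. Condition on the leaders, and suppose that such an $i$ leads a poll at level $k$. If $\beta_kA_{ij}^2\ge256\Lambda$ for some $j$, then (ii) applies. Otherwise,
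\[
\sum_{j\ne i}\min(\beta_kA_{ij}^2,1)\ge\frac{\beta_kr_i^2}{256\Lambda}\ge\frac{C_0\sqrt p\,\Lambda}{1024}.
\]
All rows have norm at most $1/2$, so Lemma~\ref{lem:poll} gives $V>4\sqrt{p\Lambda}$ with probability at least $0.9$ when $C_0$ is large. Together with (i), the test again rejects with probability at least $3/4$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:equal}}
\begin{proof}[Proof of Proposition~\ref{prop:sign}]
Expectations in this proof are under a general $A$. We have $\EE s_1s_1^\top=I+R$, where $R_{ij}=(2/\pi)\arcsin A_{ij}$. Let $f=\nF R\ge(2/\pi)\nF A$. The kernel of $U$ has mean $f^2$, and its conditional mean given $s_1$ is $s_1^\top Rs_1$. Moreover,
\[
\EE(s_1^\top Rs_1)^2\le p\,\EE|Rs_1|^2=p\Tr\{R^2(I+R)\}\le pf^2(1+f).
\]
By Theorem~1 of \cite{cdp15}, a centered Gaussian vector $G$ with unit variances and covariance at most $\lambda I$ satisfies $\EE\prod_jg_j(G_j)\le\prod_j\|g_j(G_j)\|_\lambda$ for nonnegative $g_j$. Take $\lambda=1+\pi f/2$. Then $\EE e^{\ip x{s_1}}\le\prod_j\cosh(\lambda x_j)^{1/\lambda}\le e^{\lambda|x|^2/2}$ for all $x$, and hence $\EE\ip{s_1}{s_2}^4\le C(1+f)^2p^2$. The variance formula for $U$-statistics gives
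\[
\Var U\le C\Big\{\frac{pf^2(1+f)}b+\frac{p^2(1+f)^2}{b^2}\Big\}\le\frac C{C_0}\max(f,\eps)^4 .
\]
Under the null hypothesis $f=0$, and under the alternative $f^2/2>\eps^2/5$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Auxiliary lemmas}
\begin{lemma}\label{lem:poll}
Consider a poll with leader $i$ and size $\beta$, under a general $A$. Given $X_i$, the variable $Y_j$ in \eqref{eq:Y} has law $N(wA_{ij},1-A_{ij}^2)$, where $w\in[\sqrt\beta/2,2\sqrt\beta]$ with probability at least $1-C/\beta$. If all rows of $A$ have norm at most $1/2$, and $M=\sum_{j\ne i}\min(\beta A_{ij}^2,1)>0$, then
\[
\PP(V\le cM)\le C\big(1/\beta+p/M^2+\sqrt p/M\big).
\]
\end{lemma}
\begin{proof}
The first claim holds with $w=\beta^{-1/2}\sum_t|X_i(t)|$, by Gaussian regression and Chebyshev's inequality. Define $w'$ from the second block, and condition on a value of $X_i$ for which $w$ and $w'$ both lie in the stated interval. Then $Y$ and $Y'$ are independent Gaussian vectors. Their variances are $\sigma_j^2=1-A_{ij}^2\ge3/4$, and their covariances are $A_{jk}-A_{ij}A_{ik}$. Their correlation matrix therefore has Frobenius norm at most $C\sqrt p$.

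Let $e,e'$ be the means and $\Omega,\Omega'$ the covariance matrices of the vectors $\sgn Y$ and $\sgn Y'$. The maximal correlation of a Gaussian pair is its absolute correlation \citep{geb41}, so $\nF\Omega$ and $\nF{\Omega'}$ are at most $C\sqrt p$. Also $e_j=\psi(wA_{ij}/\sigma_j)$, where $\psi(x)$ is the mean sign of a $N(x,1)$ variable. The function $\psi$ is odd, and it is increasing and concave on $[0,\infty)$. Hence $\ip e{e'}\ge2cM$ and $|e|^2+|e'|^2\le8\ip e{e'}$. The conditional mean of $V$ is $\ip e{e'}$, and its conditional variance is
\[
\ip\Omega{\Omega'}+e^\top\Omega'e+e'^\top\Omega e'\le Cp+C\sqrt p\,\ip e{e'} .
\]
Now apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem:ito}
Let $F$ be a smooth map from $[-1,1]^d$ to the signed measures on a finite set, and let $\bar F$ be its average over $\{-1,1\}^d$. Let the coordinates of $w(t)$ be independent Brownian motions, started at $0$ and stopped at $\pm1$. Let $J_t$ be the set of coordinates not yet stopped at time $t$. Then $\PP(j\in J_t)\le Ce^{-t}$, and
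\[
\nv{\bar F-F(0)}\le\frac12\int_0^\infty\EE\Big\|\sum_{j\in J_t}\partial_j^2F(w(t))\Big\|_{\mathrm{var}}\,dt .
\]
\end{lemma}
\begin{proof}
The exit time of Brownian motion from $(-1,1)$ exceeds $t$ with probability at most $Ce^{-\pi^2t/8}$, and $w(\infty)$ is uniform on $\{-1,1\}^d$. Apply It\^o's formula to $F(w(t))$, take expectations, and use the triangle inequality.
\end{proof}

The next lemma moves derivatives to the null hypothesis. Shifting a correlation by means of common randomness is a device used for two parties by \cite{hlps19}.

\begin{lemma}\label{lem:base}
Let $\cD$ be a homogeneous polynomial of degree $k$ in the $\partial_{ij}$, with constant coefficients. If $\nop A\le1/2$, then $\nv{\cD Q_A}\le2^k\sup_y\nv{\cD Q^y_0}$. Here $Q^y$ refers to the protocol in which each sensor $j$ first replaces its input $x_j$ by $y_j+x_j/\sqrt2$. That protocol has the same allowances and length as the original, and it is simultaneous if the original is.
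\end{lemma}
\begin{proof}
For small $H$, write $I+A+H=(I/2+A)+(I+2H)/2$. Both summands are positive semidefinite. Hence $Q_{A+H}=\EE_YQ^Y_{2H}$, where $Y$ is a sample of size $n$ from $N(0,I/2+A)$. Now differentiate at $H=0$. This is allowed under the expectation, because the derivatives of $Q^y_{2H}$ are bounded, uniformly in $y$, by $L^1$ norms of derivatives of the Gaussian density.
\end{proof}

In the remaining lemmas we use the notation of Section~\ref{sec:proofs}, with expectations under $A=0$.

\begin{lemma}\label{lem:kraft}
If $\ell_j\le b$ at every leaf, then $\EE e^{h_j}\le2^b$. Consequently, $\EE h_j\le b\log2$ and $\|h_j\|_r\le C(b+r)$ for $r\ge1$.
\end{lemma}
\begin{proof}
Given the data of the other sensors, at most $2^b$ transcripts are possible, and each has conditional probability $e^{-h_j}$. The consequences follow from the inequalities of Jensen and Markov.
\end{proof}

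The martingales formed by conditional means and second moments along a two-party Gaussian protocol were studied by \cite{gstw23}. With many parties we need the following property.

\begin{lemma}\label{lem:turns}
Let $J\subseteq[p]$ and $X_{-J}=(X_i)_{i\notin J}$. For $j\in J$, let $f_j=f_j(X_j,X_{-J})$ take values in a Euclidean space, have a finite fourth moment, and satisfy $\EE(f_j\mid X_{-J})=0$. Put $F_j=\EE(f_j\mid\Pi,X_{-J})$. Then
\[
\Big\|\sum_{j\in J}F_j\Big\|_2^2=\sum_{j\in J}\|F_j\|_2^2,\qquad
\Big\|\sum_{j\in J}F_j\Big\|_4^2\le81\sum_{j\in J}\|F_j\|_4^2 .
\]
\end{lemma}
\begin{proof}
Let $F_j(t)$ be the conditional mean of $f_j$ given $X_{-J}$ and the first $t$ bits. It is the average of $f_j(\cdot,X_{-J})$ over the current set $R_j$, so it changes only when $j$ speaks. The sum of squared increments of the martingale $\sum_jF_j(t)$ is therefore $\sum_j[F_j]$, where $[F_j]$ is that of $F_j(t)$. This gives the identity. For a Hilbert space valued martingale $F$ started at zero, $\|F\|_4$ and $\|[F]^{1/2}\|_4$ differ by a factor of at most $3$ \citep{bur88}. Thus $\|\sum_jF_j\|_4^2\le9\sum_j\|[F_j]\|_2\le81\sum_j\|F_j\|_4^2$.
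\end{proof}

Since the Gaussian law maximizes entropy for a given covariance, a law $P$ on $\RR^n$ with mean $\mu$ and covariance $\Gamma$ satisfies
\begin{equation}\label{eq:maxent}
|\mu|^2+\Phi(\Gamma)\le2\KL(P\,\|\,\gamma),\qquad\text{where }\Phi(\Gamma)=\Tr\Gamma-n-\log\det\Gamma\ge0 .
\end{equation}
For $P=\gamma(\cdot\mid R_j)$, the right-hand side is $2h_j$. The next lemma holds for arbitrary sets $R_i,R_j$ of positive measure.

\begin{lemma}\label{lem:entropy}
We have $|\mu_j|^2\le2h_j$, and $\Gamma_j\preceq2I+N_j$ for some $N_j\succeq0$ with $\Tr N_j\le4h_j$. Moreover,
\begin{equation}\label{eq:two}
|\mu_i|^2+|\mu_j|^2-\ip{\Gamma_i-I}{\Gamma_j-I}\le2(h_i+h_j).
\end{equation}
\end{lemma}
\begin{proof}
Let $N_j$ be the positive part of $\Gamma_j-2I$. The first two claims follow from \eqref{eq:maxent} and $x-1-\log x\ge(x-2)_+/2$. For the last claim, expanding both sides shows that
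\[
\Phi(\Gamma_i)+\Phi(\Gamma_j)+\ip{\Gamma_i-I}{\Gamma_j-I}=\Phi(\Gamma_i^{1/2}\Gamma_j\Gamma_i^{1/2})\ge0 .
\]
Combine this with \eqref{eq:maxent}.
\end{proof}

For $p=2$, the following bound on the Fisher information has the sharp constant found by \cite{hlps19}.

\begin{lemma}\label{lem:fisher}
Let $H$ be symmetric with zero diagonal, and let $\partial_H=\sum_{i<j}H_{ij}\partial_{ij}$. For a protocol with allowances $b_1,\dots,b_p$,
\[
\|\partial_HQ_0/Q_0\|_2^2\le2\log2\sum_{i<j}H_{ij}^2(b_i+b_j).
\]
\end{lemma}
\begin{proof}
Put $w_j=\sum_iH_{ij}\mu_i$. Differentiating as in \eqref{eq:deriv}, and using conditional independence, we find
\begin{equation}\label{eq:second}
\frac{\partial_H^2Q_0}{Q_0}-\Big(\frac{\partial_HQ_0}{Q_0}\Big)^2=\sum_jw_j^\top(\Gamma_j-I)w_j+\sum_{i<j}H_{ij}^2\ip{\Gamma_i-I}{\Gamma_j-I}.
\end{equation}
The first term on the left has mean zero, because $Q_A$ has total mass one. Also $\Gamma_j\succeq0$, and $\EE|w_j|^2=\sum_iH_{ij}^2\EE|\mu_i|^2$ by Lemma~\ref{lem:turns}. Hence
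\[
\|\partial_HQ_0/Q_0\|_2^2\le\sum_{i<j}H_{ij}^2\,\EE\big(|\mu_i|^2+|\mu_j|^2-\ip{\Gamma_i-I}{\Gamma_j-I}\big).
\]
Now apply \eqref{eq:two} and Lemma~\ref{lem:kraft}.
\end{proof}

The next inequality is related to the correlation inequality that \cite{cr12} use for the Gap-Hamming problem. It keeps track of the means of the two sets.

\begin{lemma}\label{lem:rect}
Let $\gamma_\theta$ be the law of two standard Gaussian vectors in $\RR^n$ with cross-covariance $\theta I$. For every $s\in[0,1/2]$ there is a $\theta\in[0,1/2]$ such that
\[
\gamma_\theta(R_1\times R_2)\ge\gamma_0(R_1\times R_2)^{1+4s^2}\exp\big(s\ip{\mu_1}{\mu_2}\big)
\]
for all sets $R_1,R_2$ of positive measure, where $\mu_k$ is the mean of $\gamma(\cdot\mid R_k)$.
\end{lemma}
\begin{proof}
Let $R=R_1\times R_2$ and $g_R(\theta)=-\log\gamma_\theta(R)$. By \eqref{eq:deriv}, $g_R'(0)=-\ip{\mu_1}{\mu_2}$. By \eqref{eq:second} with $p=2$, together with \eqref{eq:two}, we have $g_R''(0)\le2g_R(0)$ for every product set $R$ of positive measure.

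Let $0\le\theta\le1/2$. As in Lemma~\ref{lem:base}, $\gamma_{\theta+\delta}(R)=\EE_Y\gamma_{2\delta}(R^Y)$, where $R^Y=\sqrt2(R-Y)$ is again a product set. Let $\EE^*$ denote expectation over $Y$ reweighted by $\gamma_0(R^Y)/\gamma_\theta(R)$. The second derivative of the logarithm of a mixture is the reweighted mean of the second logarithmic derivatives plus a variance. Therefore
\[
g_R''(\theta)\le4\,\EE^*g_{R^Y}''(0)\le8\,\EE^*g_{R^Y}(0)\le8g_R(\theta),
\]
where the last step is Jensen's inequality for $x\log x$. Variation of constants gives
\[
g_R(\theta)\le g_R(0)\cosh(\sqrt8\,\theta)+g_R'(0)\sinh(\sqrt8\,\theta)/\sqrt8 .
\]
Choose $\theta\le s$ so that $\sinh(\sqrt8\,\theta)=\sqrt8\,s$. Then $\cosh(\sqrt8\,\theta)=(1+8s^2)^{1/2}\le1+4s^2$.
\end{proof}

\begin{lemma}\label{lem:inner}
\begin{enumerate}
\item[(a)] If $i\neq j$ and $\ell_i+\ell_j\le b$ at every leaf, where $b\ge1$, then $\|\ip{\mu_j}{X_i}\|_r\le Cr\sqrt b$ for all $r\ge1$.
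\item[(b)] If the protocol has allowances $b_1,\dots,b_p\ge1$ and $a_j=0$, then
\[
\|\ip{\mu_j}{Z_a}\|_4^2\le C\sum_ia_i^2(b_i+b_j).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Condition on the data of all sensors other than $i$ and $j$. The possible transcripts partition $\RR^n\times\RR^n$ into at most $2^b$ sets $R_i\times R_j$. Fix $x>0$, and replace each $R_i$ by $\{z\in R_i:\ip{\mu_j}z>x\}$. Let $\alpha_\omega$ be the $\gamma_0$-measures of the resulting product sets. Their sum $\alpha$ is the conditional probability that $\ip{\mu_j}{X_i}>x$.

The new sets are disjoint, and in each non-null one the two means have inner product greater than $x$. Lemma~\ref{lem:rect} with $s=1/(2\sqrt b)$ and convexity give
\[
1\ge e^{sx}\sum_\omega\alpha_\omega^{1+1/b}\ge e^{sx}(2^b)^{-1/b}\alpha^{1+1/b}\ge e^{sx}\alpha^2/2 .
\]
So $\alpha\le\sqrt2\exp\{-x/(4\sqrt b)\}$. Replacing $X_i$ by $-X_i$ gives the same bound for the lower tail, and integration gives (a).

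(b) Write $\ip{\mu_j}{Z_a}=\sum_ia_i\ip{\mu_j}{\mu_i}+\sum_ia_i\zeta_i$, where $\zeta_i=\ip{\mu_j}{X_i-\mu_i}$. The first sum is the conditional mean of $\sum_ia_i\ip{X_j}{\mu_i}$ given $\Pi$. By Lemma~\ref{lem:turns} with $J=[p]\setminus\{j\}$, its squared $L^4$ norm is at most $81\sum_ia_i^2\|\ip{X_j}{\mu_i}\|_4^2$.

Given $\Pi$, the $\zeta_i$ are independent and centered. The conditional fourth moment of the second sum is therefore at most $3\{\sum_ia_i^2\,\EE(\zeta_i^4\mid\Pi)^{1/2}\}^2$. By Minkowski's inequality, its squared $L^4$ norm is at most $\sqrt3\sum_ia_i^2\|\zeta_i\|_4^2$. Since $\|\zeta_i\|_4\le2\|\ip{\mu_j}{X_i}\|_4$, part (a) completes the proof.
\end{proof}

The covariance $\Gamma_j$ can have large eigenvalues, for example if a sensor reveals a large component of its data but not the sign. We move these directions into a conditional mean by revealing a noisy copy of $X_j$, as in the measure decompositions of \cite{eld20}.

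\begin{lemma}\label{lem:split}
Let $G\sim\gamma$ be independent of the data, and set
\[
\xi=(X_j+G)/\sqrt2,\qquad W=(X_j-G)/\sqrt2,\qquad\nu=\EE(W\mid\xi,\Pi).
\]
Then $S_j=2\EE(\nu\nu^\top\mid\Pi)+2D$, where $D$ is a symmetric matrix determined by $\Pi$, and
\[
\EE(|\nu|^2\mid\Pi)\le2h_j,\qquad\nop D\le1,\qquad\nF D^2\le8h_j .
\]
Moreover, for $i\ne j$ and $r\ge2$,
\begin{equation}\label{eq:quad}
\EE\big(|X_i^\top DX_i-\Tr D|^r\mid\Pi\big)^{1/r}\le C(r+h_i+h_j).
\end{equation}
\end{lemma}
\begin{proof}
Define $D$ by $I+D=\EE\{\Cov(W\mid\xi,\Pi)\mid\Pi\}$. The decomposition follows from $\EE(WW^\top-I\mid\Pi)=S_j/2$. The conditional mean $\nu$ predicts $W$ at least as well as $\xi$ does, and $W-\xi=-\sqrt2G$ is independent of $\Pi$. Hence $0\preceq I+D\preceq2I$.

The vectors $\xi$ and $W$ are independent and standard Gaussian. Given $\Pi$, their joint law has relative entropy $h_j$ with respect to $\gamma\otimes\gamma$. The chain rule, \eqref{eq:maxent} and the convexity of $\Phi$ give $\EE(|\nu|^2\mid\Pi)+\Phi(I+D)\le2h_j$. Since $x-\log(1+x)\ge x^2/4$ on $(-1,1]$, we have $\Phi(I+D)\ge\nF D^2/4$.

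For \eqref{eq:quad}, let $s=r+h_i$. Given $\Pi$, the law of $X_i$ has density at most $e^{h_i}$ with respect to $\gamma$. The left-hand side is therefore at most $e$ times the $L^s(\gamma)$ norm of $x^\top Dx-\Tr D$. By the Hanson--Wright inequality \citep[Theorem 6.2.1]{ver18}, this norm is at most $C(\sqrt s\,\nF D+s\nop D)\le C(s+h_j)$.
\end{proof}

\begin{lemma}\label{lem:star}
\begin{enumerate}
\item[(a)] If $i\ne j$ and $\ell_i+\ell_j\le b$ at every leaf, then $\|q_{ji}\|_r\le Cr^2b$ for all $r\ge2$.
\item[(b)] If the protocol has allowances $b_1,\dots,b_p\ge1$ and $a_j=0$, then
\[
\|q_j(a)\|_2\le C\sum_ia_i^2(b_i+b_j).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By homogeneity we may take $|a|=1$. Write $Z=Z_a$, and use the notation of Lemma~\ref{lem:split}. Since $\nu$ and $Z$ are independent given $\Pi$,
\begin{equation}\label{eq:qsplit}
\tfrac12q_j(a)=\EE\big(\ip\nu Z^2\mid\Pi,Z\big)-\EE(|\nu|^2\mid\Pi)+(Z^\top DZ-\Tr D).
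\end{equation}
Given $\xi$, we may regard $W$ as the input of sensor $j$. This defines a protocol with the same message lengths, in which $\nu$ plays the role of $\mu_j$. So Lemma~\ref{lem:inner} applies to $\nu$.

(a) If $b<1$, then $q_{ji}=0$. Otherwise take $Z=X_i$. The first term in \eqref{eq:qsplit} has $L^r$ norm at most $\|\ip\nu{X_i}\|_{2r}^2\le Cr^2b$. The other two have $L^r$ norm at most $C(r+b)$, by Lemmas~\ref{lem:kraft} and~\ref{lem:split}.

(b) Let $K=b_j+\sum_ia_i^2b_i$. The first two terms in \eqref{eq:qsplit} have $L^2$ norm at most $CK$, by Lemmas~\ref{lem:inner}(b), \ref{lem:kraft} and~\ref{lem:split}. For the third term, put
\[
\bar\mu=\sum_ia_i\mu_i,\qquad\bar h=1+h_j+\sum_ia_i^2h_i,\qquad U_i=X_i-\mu_i .
\]
Then $Z^\top DZ-\Tr D=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=\sum_ia_i^2(X_i^\top DX_i-\Tr D), & T_2&=\bar\mu^\top D\bar\mu-\sum_ia_i^2\mu_i^\top D\mu_i,\\
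T_3&=2\sum_ia_iU_i^\top D(\bar\mu-a_i\mu_i), & T_4&=\sum_{i\ne k}a_ia_kU_i^\top DU_k .
\end{align*}
We bound these given $\Pi$, using Lemma~\ref{lem:entropy} and the conditional independence of the $U_i$. By \eqref{eq:quad}, $\EE(T_1^2\mid\Pi)\le C\bar h^2$. Next, $|T_2|\le|\bar\mu|^2+2\bar h$. Since $\nop{\Gamma_i}\le2+4h_i$ and $a_i^2|\mu_i|^2\le2\bar h$,
\[
\EE(T_3^2\mid\Pi)\le4\sum_ia_i^2(2+4h_i)|\bar\mu-a_i\mu_i|^2\le C\bar h\,(|\bar\mu|^2+\bar h).
\]
Finally, let $\bar\Gamma=\sum_ia_i^2\Gamma_i$ and $\bar N=\sum_ia_i^2N_i$. Then $\bar\Gamma\preceq2I+\bar N$ and $\Tr\bar N\le4\bar h$, so
\[
\EE(T_4^2\mid\Pi)\le2\Tr(D\bar\Gamma D\bar\Gamma)\le2\big\{4\nF D^2+4\Tr\bar N+(\Tr\bar N)^2\big\}\le C\bar h^2 .
\]
Altogether, $\|Z^\top DZ-\Tr D\|_2\le C(\|\bar\mu\|_4^2+\|\bar h\|_2)$. Lemma~\ref{lem:kraft} gives $\|\bar h\|_2\le CK$, and Lemma~\ref{lem:turns} gives
\[
\|\bar\mu\|_4^2\le81\sum_ia_i^2\|\mu_i\|_4^2\le162\sum_ia_i^2\|h_i\|_2\le CK .\qedhere
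\]
\end{proof}

\end{document}
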